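# A short proof of the Jacobi–Trudi vanishing formula for arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dwivedi, Blasiak and Grinberg computed the probability that a random Jacobi–Trudi determinant over $\mathbb F_q$ vanishes when the parts of the partition form an arithmetic progression whose smallest term is at most the common difference. We give a one-page proof. It reveals the rows one at a time, as in the usual count of invertible matrices, and keeps track of a single integer. The same proof settles their conjecture on the remaining arithmetic progressions. A short additional argument recovers their general theorem on multislant matrices.

## 1. Introduction

Let $z_1,z_2,\dots$ be independent uniform elements of $\mathbb F_q$. Put $z_0=1$ and $z_i=0$ for $i<0$. The Jacobi–Trudi matrix of a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ is
$$J_\lambda=(z_{\lambda_i-i+j})_{1\le i,j\le k}.$$
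Write
$$\pi_d=\prod_{i=1}^d(1-q^{-i}),\qquad \pi_0=1 .$$

**Theorem 1.** *Let $p\ge1$, $n\ge0$ and $k\ge1$ be integers, and put*
$$\lambda=(p+(k-1)n,\ \dots,\ p+n,\ p),\qquad m=\min(k,n+1).$$
*Then*
$$\Pr(\det J_\lambda=0)=\begin{cases}1-\pi_{m-1}&\text{if }p<m,\\[2pt] 1-\pi_m&\text{if }p\ge m.\end{cases}$$
*In particular, if $0<p\le n\le k-1$, the probability is $1-\prod_{i=1}^n(1-q^{-i})$.*

### Previous results

Anzis, Chen, Gao, Kim, Li and Patrias [2] treated rectangles ($n=0$) and staircases ($p=n=1$), and conjectured the formula for $p=n=2$.

The last sentence of Theorem 1 is the main theorem of Dwivedi, Blasiak and Grinberg [3, Theorem 1.1]. They also gave the elementary case $k\le n$ [3, Theorem 3.2(i)]. They left the case $p>n\ge1$, $k\ge n+1$ open as [3, Conjecture 3.3].

Their proof is the only earlier proof of their theorem that I know. It permutes the columns of $J_\lambda$ to obtain a "multislant matrix", which consists of Toeplitz blocks of three types. It then computes the singular probability of all such matrices [3, Theorem 3.12], using three reduction lemmas and a nested induction with four cases.

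### What is new

1. **A simpler proof of [3, Theorem 1.1].** The proof is one induction with two cases (Section 2), applied directly to the rows of $J_\lambda$ (Section 3). It needs no auxiliary class of matrices, no elimination, no change of variables and no cited result.
2. **A proof of [3, Conjecture 3.3].** This takes three more sentences. To my knowledge the conjecture was open.
3. **A short proof of the full multislant theorem [3, Theorem 3.12].** This is in Section 4, and is not needed for Theorem 1.

Lemma 2 below is a counting version of a fact from control theory: a controllable linear system can be steered so that its successive states form a basis. Hautus [4] used this fact to prove Heymann's lemma [5], and the invariant-subspace step in our proof is his. What we add is the exact probability for random inputs, and the observation that the rows of $J_\lambda$ are the states of such a system.

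## 2. The counting lemma

Let $V=\mathbb F_q^k$, let $S:V\to V$ be linear, and let $U\subseteq V$ be a subspace of dimension $m$ such that
$$U+SU+S^2U+\cdots=V. \tag{1}$$
Fix $v_0\in V$. Choose $u_1,\dots,u_k\in U$ independently and uniformly, and put
$$v_r=Sv_{r-1}+u_r\qquad(1\le r\le k). \tag{2}$$

**Lemma 2.** *Let $0\le r\le k$. Condition on any possible values of $v_1,\dots,v_r$ that are linearly independent. Let $W$ be their span, and put*
$$d=\dim(U+W)-\dim W.$$
*Then $v_1,\dots,v_k$ is a basis of $V$ with conditional probability $\pi_d$.*

*Proof.* Use downward induction on $r$. If $r=k$, then $W=V$ and $d=0$, and the probability is $1$. Now let $r<k$.

*Case 1: $Sv_r\notin U+W$.* Then $v_{r+1}\notin U+W$, whatever $u_{r+1}$ is. Adjoining $v_{r+1}$ to $W$ raises both $\dim W$ and $\dim(U+W)$ by one. So the vectors stay independent and $d$ is unchanged. By induction the probability is $\pi_d$.

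*Case 2: $Sv_r\in U+W$.* We first check that $d\ge1$. Otherwise $U\subseteq W$, so $W$ contains $Sv_r$ and also $Sv_i=v_{i+1}-u_{i+1}$ for $1\le i<r$. Then $W$ is a proper $S$-invariant subspace containing $U$, contrary to (1).

The linear map $U\to(U+W)/W$ is onto. Hence the class of $v_{r+1}=Sv_r+u_{r+1}$ is uniform in the $d$-dimensional space $(U+W)/W$. So the vectors stay independent with probability $1-q^{-d}$. When they do, $\dim W$ rises by one and $U+W$ is unchanged, so $d$ drops by one. By induction the probability is $(1-q^{-d})\pi_{d-1}=\pi_d$. ∎

We use the cases $r=0$ and $r=1$:

* **(a)** For every $v_0$, the vectors $v_1,\dots,v_k$ form a basis with probability $\pi_m$.
* **(b)** If $v_0=0$ and $v_1$ is a prescribed nonzero vector of $U$, they form a basis with probability $\pi_{m-1}$.

## 3. Proof of Theorem 1

Put $t_r=p+(r-1)(n+1)$. The $r$-th row of $J_\lambda$, counted from the bottom, is
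$$v_r=(z_{t_r-k+1},\dots,z_{t_r}).$$
Define $v_0$ by the same formula. Let $U$ be the space of vectors supported on the last $m$ coordinates, and let $S$ be the left shift by $m$ places:
$$S(x_1,\dots,x_k)=(x_{m+1},\dots,x_k,0,\dots,0).$$
Every standard basis vector lies in some $S^jU$, so (1) holds. The recursion (2) holds with
$$u_r=(0,\dots,0,z_{t_r-m+1},\dots,z_{t_r}).$$
Indeed, if $m=n+1$ then $t_r=t_{r-1}+m$, and if $m=k$ then $S=0$ and $u_r=v_r$.

The vectors $u_2,\dots,u_k$ use disjoint sets of variables $z_i$, all with $i>p$. So they are independent and uniform in $U$, and independent of $z_1,\dots,z_p$.

**If $p<m$,** then $v_0=0$, and $v_1=(0,\dots,0,1,z_1,\dots,z_p)$ is a nonzero vector of $U$. Condition on $z_1,\dots,z_p$. By (b), $J_\lambda$ is invertible with probability $\pi_{m-1}$.

**If $p\ge m$,** then $u_1=(0,\dots,0,z_{p-m+1},\dots,z_p)$ is also uniform in $U$, and $v_0$ involves only the $z_i$ with $i\le p-m$. Condition on those $z_i$. By (a), $J_\lambda$ is invertible with probability $\pi_m$. ∎

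**Example.** For $p=n=2$ and $k=5$ we have $m=3$ and
$$J_{(10,8,6,4,2)}=\begin{pmatrix}
z_{10}&z_{11}&z_{12}&z_{13}&z_{14}\\
z_7&z_8&z_9&z_{10}&z_{11}\\
z_4&z_5&z_6&z_7&z_8\\
z_1&z_2&z_3&z_4&z_5\\
0&0&1&z_1&z_2
\end{pmatrix}.$$
Moving up one row shifts the entries three places to the left and appends three new variables. The bottom row lies in $U$, so $d=2$ once it is revealed. The matrix is invertible with probability $(1-q^{-2})(1-q^{-1})$.

**Remark.** The authors of [3] call it mysterious that their answer equals the singular probability of a uniform $n\times n$ matrix. The proof explains this. In their range, $d=n$ after the bottom row is revealed. On the way to a basis, exactly $n$ further steps fall under Case 2. They succeed with probabilities $1-q^{-n},\dots,1-q^{-1}$, just as the rows of a uniform $n\times n$ matrix do. The other steps cannot fail.

**Remark.** Conjugating a partition does not change the vanishing probability [2, Corollary 3.3]. So Theorem 1 also proves [3, Conjecture 5.3], on the conjugate shapes $(k^p,(k-1)^n,\dots,1^n)$.

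## 4. Multislant matrices

We restate the definition from [3] in coordinates. A nonempty square *multislant matrix* is a $k\times k$ matrix $M=(A_1\mid\cdots\mid A_m)$ whose blocks have widths $k_1,\dots,k_m\ge1$. The $r$-th row of $A_b$, counted from the bottom, is
$$(y_{b,r-k_b+1},\dots,y_{b,r}), \tag{3}$$
where $y_{b,s}=0$ for $s\le0$. The other entries are of three kinds.

* The *bottom entry* $y_{b,1}$ is an indeterminate or a constant in $\mathbb F_q$.
* The *middle entries* $y_{b,s}$, for $2\le s\le k-k_b+1$, are indeterminates.
* The *attic entries* $y_{b,s}$, for $k-k_b+2\le s\le k$, are indeterminates or constants.

The indeterminates among the bottom and middle entries are pairwise distinct and occur in no attic. All indeterminates receive independent uniform values in $\mathbb F_q$.

**Theorem 3** ([3, Theorem 3.12]). *Suppose that exactly $i$ of the $m$ bottom entries are indeterminates and exactly $\ell$ are nonzero constants. Then, with $0^0=1$,*
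$$\Pr(\det M\ne0)=\pi_{m-1}\,\bigl(1-0^{\ell}q^{-i}\bigr).$$

The special case in which the widths are equal and all $y_{b,s}$ with $s\ge1$ are distinct indeterminates appears earlier in Aggarwal and Ram [1, Section 4]. They derive it from a recurrence for flags of subspaces and the $q$-Vandermonde identity.

*Proof.* The bottom row $v_1$ is zero with probability $0^\ell q^{-i}$, and then $\det M=0$. So fix $v_1\neq0$. It suffices to show that $M$ is invertible with probability $\pi_{m-1}$ for every fixed choice of attic values.

*Random attics.* First let all $y_{b,s}$ with $2\le s\le k+1$ be independent and uniform. Formula (3) defines the rows $v_1,\dots,v_k$ of $M$ and one extra row $v_{k+1}$. Let $S$ shift each block one place to the left, inserting a zero. Let $U$ be the $m$-dimensional space of vectors supported on the last coordinates of the blocks.

Then (1) holds and $v_1\in U$. The sequence $(v_1,\dots,v_{k+1})$ is uniform on the set $\Omega$ of sequences that have the given first term and satisfy
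$$v_{r+1}-Sv_r\in U\qquad(1\le r\le k).$$
Let $B\subseteq\Omega$ be the event that $v_1,\dots,v_k$ is a basis. By (b), $\Pr(B)=\pi_{m-1}$.

*Fixed attics.* The coordinates of $v_{k+1}$ are the attic entries together with the entries $y_{b,k+1}$, which do not occur in $M$. So $v_{k+1}$ is uniform on $V$, and it remains to show that $B$ is independent of $v_{k+1}$.

For $c=(c_1,\dots,c_k)\in\mathbb F_q^k$, put $c_0=1$ and define a map $T_c$ on sequences by
$$v'_r=\sum_{j=0}^{r-1}c_jv_{r-j}\qquad(1\le r\le k+1).$$
It maps $\Omega$ to itself, because $v_1'=v_1$ and
$$v'_{r+1}-Sv'_r=c_rv_1+\sum_{j=0}^{r-1}c_j\,(v_{r+1-j}-Sv_{r-j})\in U .$$
Being unitriangular, $T_c$ is injective and preserves the span of the first $k$ terms. Hence it permutes $B$.

Now choose a sequence uniformly from $B$, and choose $c$ uniformly and independently. The image of the sequence under $T_c$ is again uniform on $B$. Its last term
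$$v_{k+1}+c_1v_k+\dots+c_kv_1$$
is uniform on $V$, since $v_1,\dots,v_k$ is a basis. Thus $v_{k+1}$ is still uniform after conditioning on $B$, which is the required independence. ∎
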